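\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[Stein covers and Inoue--Bombieri manifolds]
{Stein covers of non-compact complex manifolds and punctured
Inoue--Bombieri manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 32F10; Secondary: 32A25, 32J18, 32Q28, 32U05}
\keywords{Stein cover, $q$-complete manifold, Inoue surface,
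Oeljeklaus--Toma manifold, local maximum set, Bergman kernel}

\begin{abstract}
By a theorem of Behnke and Stein, every open Riemann surface is Stein. We
investigate the higher-dimensional version of this statement: is every connected
non-compact complex manifold of dimension $n$ a union of $n$ Stein open
subsets? The vanishing of cohomology that this would imply is a classical
theorem, and the answer is known to be positive for infinite coverings of
projective manifolds.

We prove that the answer is negative for every $n\geq 2$. The examples are the
Inoue--Bombieri surfaces and their higher-dimensional analogues, with a single
point removed. It follows that, for every $q\geq 2$ and in every dimension at
least $q$, there is a $q$-complete manifold which is not a union of $q$ Stein
open subsets. The proof applies a maximum principle to determinants of Bergman
kernels along the leaves of a holomorphic foliation.
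\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

In complex geometry, a standard way to get hold of a manifold is to cover it by
Stein open subsets. Such a {\em Stein cover} computes the cohomology of every
coherent sheaf, and the fewer sets it has, the more it says. If $X$ is a union of
$q$ Stein open subsets, then $H^j(X,\mathcal{F})=0$ for all $j\geq q$ and all
coherent $\mathcal{F}$. In particular, a compact manifold of dimension $n$ needs
at least $n+1$ sets. For $\C P^n$ this number is attained by the affine charts.

For a connected {\em non-compact} manifold $X$ of dimension $n$, the classical
results all point to the number $n$. If $n=1$, then $X$ is Stein \cite{BS}. In
general, $H^n(X,\mathcal{F})=0$ for every coherent sheaf \cite{Siu69}. Moreover,
by a theorem of Greene and Wu \cite{GW}, $X$ is $n$-complete, see \cite{De,Oh} for
complex spaces. Here, following \cite{AG}, a manifold is {\em $q$-complete} if it
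has a smooth exhaustion function whose Levi form has at most $q-1$ non-positive
eigenvalues at each point. Thus the $1$-complete manifolds are the Stein
manifolds.

This leads to the question of whether $X$ is always a union of $n$ Stein open
subsets. Bogomolov and De Oliveira \cite{BO} show that it is if $X$ is an infinite
unramified covering of a projective manifold. They cut $X$ down to a non-compact
curve by $n-1$ hyperplane sections, and cover this curve by one more set using
Siu's theorem on Stein neighbourhoods \cite{Siu76}. The same argument applies to a
projective manifold minus a point. To our knowledge, the general question has
remained undecided in every dimension $n\geq 2$. By the results above, neither
the vanishing of cohomology nor $q$-completeness can detect a counterexample.

\medskip

Our main result is that the answer is negative for all $n\geq 2$. We show that an
{\em Inoue--Bombieri manifold} of dimension $n$ with one point removed is not a
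union of $n$ Stein open subsets (Theorem~\ref{thm:main}). As a consequence, there
is no $q\geq 2$ for which $q$-completeness guarantees a cover by $q$ Stein open
subsets (Corollary~\ref{cor:q}).

In more detail, Inoue--Bombieri manifolds (Section~\ref{sec:inoue}) are compact
quotients of $\HH\times\C^{n-1}$, where $\HH$ is the upper half-plane. Given a
hypothetical cover by $n$ sets, the complement $K$ of $n-1$ of them satisfies a
maximum principle. So does the space of $N$-point configurations in $K$ lying on a
common leaf $\{w\}\times\C^{n-1}$ (Section~\ref{sec:max}). The remaining Stein set
provides a plurisubharmonic function of such configurations, the {\em Bergman
determinant}, which is very negative when the points are crowded
(Section~\ref{sec:bergman}). By the maximum principle, a configuration can be
moved towards the boundary of $\HH$ at a controlled cost. By the self-similarity of
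the manifold, this makes it as crowded as we like, and the two facts are
incompatible (Section~\ref{sec:proof}). Some open problems are collected in
Section~\ref{sec:problems}.

The tools come from earlier work. Sets with the local maximum property and their
products were studied by S\l odkowski \cite{Sl}. The idea of maximising a
plurisubharmonic function over configurations in the fibres of a pseudoconcave set
appears in Yamaguchi's work on the variation of capacity \cite{Ya}. The
plurisubharmonic variation of Bergman kernels is due to Maitani and Yamaguchi
\cite{MY} and to Berndtsson \cite{Be}. We obtain the version we need by the
argument of Guan and Zhou \cite{GZ}.

\section{Inoue--Bombieri manifolds}
\label{sec:inoue}

Throughout, $n=d+1\geq 2$. Points of $\HH\times\C^d$ are written $(w,z)$ with
$w=x+iy$. We call $y$ the {\em height} of the point, and the sets
$\{w\}\times\C^d$ the {\em leaves}. Stein open subsets need not be connected.
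Plurisubharmonic functions may be identically $-\infty$. Bounds on Levi forms in
$\HH\times\C^d$ refer to the Euclidean metric.

\begin{defi}[Inoue--Bombieri manifold]
\label{def:ib}
Let $\Lambda\subset\R\times\C^d$ be a lattice of full rank whose projection to
$\R$ is injective. Let $\alpha>1$ and $T\in GL_d(\C)$ be such that
\[ g(w,z)=(\alpha w,Tz) \]
maps $\Lambda$ onto itself. Let $\Gamma$ be the group of automorphisms of
$\HH\times\C^d$ generated by $g$ and the translations by $\Lambda$. We call
$M=(\HH\times\C^d)/\Gamma$ an {\em Inoue--Bombieri manifold}.
\end{defi}

The quotient by $\Lambda$ is the product of a real $(2d+1)$-torus and the ray of
heights, and $g$ multiplies the height by $\alpha$. Hence $\Gamma$ acts freely and
properly discontinuously, and $M$ is a compact connected complex manifold of
dimension $n$. Since $g$ preserves a lattice, we have
\begin{equation}
\label{eq:det}
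\alpha\,|\det T|^2=1.
\end{equation}

\begin{exa}
\label{exa:ot}
Let $\vartheta=2^{1/(2d+1)}$. The field $\mathbb{Q}(\vartheta)$ has one real
embedding and $d$ pairs of complex embeddings. They map $\Z[\vartheta]$ onto a
lattice $\Lambda\subset\R\times\C^d$ that projects injectively to $\R$. For $g$ we
take multiplication by the unit
$1+\vartheta+\cdots+\vartheta^{2d}=(\vartheta-1)^{-1}$. Thus Inoue--Bombieri
manifolds exist in every dimension $n\geq 2$.

For $n=2$, Definition~\ref{def:ib} describes the surfaces $S_M$ of \cite{In}. The
examples just given are among the manifolds of Oeljeklaus and Toma \cite{OT}, see
also \cite{EP}.
\end{exa}

\begin{thm}[Main theorem]
\label{thm:main}
Let $M$ be an Inoue--Bombieri manifold of dimension $n\geq 2$, and let $p\in M$.
Then the connected non-compact manifold $M\setminus\{p\}$ is not a union of $n$
Stein open subsets.
\end{thm}

\begin{cor}
\label{cor:q}
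For all integers $m\geq q\geq 2$ there is a connected $q$-complete manifold of
dimension $m$ which is not a union of $q$ Stein open subsets.
\end{cor}

\begin{proof}
Take $M$ of dimension $q$. Then $X=M\setminus\{p\}$ is $q$-complete by the theorem
of Greene and Wu, and hence so is $X\times\C^{m-q}$. A Stein cover of this product
restricts to a Stein cover of $X\times\{0\}$.
\end{proof}

\noindent
{\bf Set-up for the proof of Theorem~\ref{thm:main}.}
Let $\pi\colon\HH\times\C^d\to M$ be the projection. We write
$\wt{Y}=\pi^{-1}(Y)$ for $Y\subset M$, and we identify functions on $Y$ with
$\Gamma$-invariant functions on $\wt{Y}$. The lattice $\Lambda$ acts cocompactly
and by Euclidean isometries on every slab $\{y_1\leq y\leq y_2\}$ with $y_1>0$. We
refer to this as {\em periodicity}.

Since $\Lambda$ projects injectively to $\R$, the induced action of $\Gamma$ on
$\HH$ is free. It follows that for all $(w_0,z_0)$ and $R>0$ there is $\delta>0$
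such that
\begin{equation}
\label{eq:box}
\pi \mbox{ is injective on } \{|w-w_0|\leq\delta,\ |z-z_0|\leq R\}.
\end{equation}
Indeed, only finitely many non-trivial elements of $\Gamma$ map a given compact box
to a set meeting that box, and none of them fixes $w_0$.

From now on we assume, for a contradiction, that
\[ M\setminus\{p\}=U_0\cup U_1\cup\cdots\cup U_d \]
with all $U_j$ open and Stein, and we put
\[ K=M\setminus(U_1\cup\cdots\cup U_d). \]
Then $K$ is compact, and $K\setminus U_0=\{p\}$. Let $\rho_j$ be a smooth strictly
plurisubharmonic exhaustion function of $U_j$. It tends to $+\infty$ at every
boundary point of $\wt{U}_j$ in $\HH\times\C^d$. We write $\rho=\rho_0$. After
composing with a convex increasing function, we may assume that the Levi form of
$\rho$ dominates a Hermitian metric of $M$. By periodicity, it then has a positive
lower bound on the intersection of $\wt{U}_0$ with any slab.

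Finally, we fix a smooth function $\chi\colon\C^d\to[0,1]$ which has compact
support in $\{|z|<1\}$ and equals $1$ near $\{|z|\leq 1/2\}$.

\section{A maximum principle for configurations}
\label{sec:max}

The following lemma belongs to the theory of local maximum sets \cite{Sl}. We give
a direct proof in the form needed here.

\begin{lem}
\label{lem:max}
Let $\Omega\subset\C^m$ be open, $m\geq2$, and let
$A=\Omega\setminus(\Omega_1\cup\cdots\cup\Omega_{m-1})$. Assume that each
$\Omega_j\subset\Omega$ is open and carries a smooth plurisubharmonic function
$\tau_j$ tending to $+\infty$ at every point of $\Omega\cap\partial\Omega_j$. Let
$Y\subset A$ be compact and non-empty, and let $\Phi$ be plurisubharmonic near $Y$.
Then the maximum of $\Phi$ on $Y$ is attained at a point of the relative boundary
of $Y$ in $A$.
\end{lem}

\begin{proof}
Adding $|\zeta|^2$, where $\zeta$ is the coordinate of $\C^m$, we may assume that
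the $\tau_j$ are strictly plurisubharmonic. Extend them by $+\infty$ to $\Omega$,
and put $\tau=\min_j\tau_j$. Then $\tau\colon\Omega\to(-\infty,+\infty]$ is
continuous, and $A=\{\tau=+\infty\}$.

We first show that a smooth strictly plurisubharmonic $\Phi$ has no local maximum
on $A$. Suppose it has one at $0$. On a small closed ball $W$ around $0$ we have
$\Phi\geq\Phi(0)+\re P+c|\zeta|^2$, where $c>0$ and $P$ is a non-constant
holomorphic polynomial with $P(0)=0$. Namely, $P$ is the Levi polynomial of $\Phi$
or, if this vanishes, a small multiple of $\zeta_1^2$. Thus
$\re P\leq-c|\zeta|^2$ on $A\cap W$. The compact set
$\partial W\cap\{\re P\geq 0\}$ is therefore disjoint from $A$, and $\tau$ is
bounded on it by some $C<\infty$.

Let $a\in W$ satisfy $\re P(a)>0$. The compact set $W\cap\{P=P(a)\}$ is disjoint
from $A$, so $\tau$ attains a finite maximum on it, at a point $b$ say. Suppose that
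$b\notin\partial W$. Let $J=\{j \mid \tau_j(b)=\tau(b)\}$, and for $j\in J$ let
$P_j$ be the Levi polynomial of $\tau_j$ at $b$. So $P_j(b)=0$, and
$\tau_j>\tau(b)+\re P_j$ in a punctured neighbourhood of $b$. Fix $j_0\in J$. The
equations
\[ P=P(a),\qquad P_j=P_{j_0}\quad(j\in J\setminus\{j_0\}) \]
are at most $m-1$ in number, so they hold along a germ of a complex curve through
$b$. On this curve $P_{j_0}$ is constant or open. Hence there are points $b'\neq b$
on it, arbitrarily close to $b$, with $\re P_j(b')\geq 0$ for all $j\in J$. They
satisfy $\tau(b')>\tau(b)$, contrary to the choice of $b$.

So $b\in\partial W$, and $\tau(a)\leq C$. As $P$ is open, we can let $a$ tend to
$0$. This contradicts $\tau(0)=+\infty$.

In general, $\Phi$ is the decreasing limit on $Y$ of functions $\Phi_\nu$ which are
smooth and strictly plurisubharmonic near $Y$. By the above, $\Phi_\nu$ attains its
maximum on $Y$ at a point $b_\nu$ of the relative boundary. For $\nu\geq\mu$ we have
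$\Phi_\mu(b_\nu)\geq\max_Y\Phi$. Hence any accumulation point $b$ of the $b_\nu$
satisfies $\Phi(b)\geq\max_Y\Phi$.
\end{proof}

\begin{defi}[Configuration]
A {\em configuration} in a set $Y\subset\HH\times\C^d$ is a tuple
$\xi=(w;z_1,\ldots,z_N)$ with $(w,z_i)\in Y$ for all $i$. The $(w,z_i)$ are its
{\em points}, and $y=\im w$ is its {\em height}. We write $|\xi|=N$, and we allow
repeated points as well as $N=0$. The configurations with $N$ points form the set
$Y^{[N]}\subset\HH\times\C^{Nd}$.
\end{defi}

\begin{cor}
\label{cor:max}
For every $N\geq1$, the conclusion of Lemma~\ref{lem:max} holds for
$A=\wt{K}^{[N]}$. In particular, $K$ has no isolated points, and so $K\neq\{p\}$.
\end{cor}

\begin{proof}
Here $m=Nd+1$. The complement of $A$ in $\HH\times\C^{Nd}$ is the union of the $Nd$
open sets $\{(w,z_i)\in\wt{U}_j\}$, where $1\leq i\leq N$ and $1\leq j\leq d$. They
carry the functions $\rho_j(w,z_i)$.
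\end{proof}

\noindent
{\bf A function that is strictly plurisubharmonic along the leaves.}
The leaves are not compact, so we must confine configurations to a bounded region
before applying Corollary~\ref{cor:max}. The function $\rho$ is not suitable for
this, because it is unbounded near $p$. We repair it by spreading the error over a
large part of the leaf through $p$.

\begin{lem}
\label{lem:psi}
There is a smooth real function $\psi$ on $M$ whose Levi form in the variable $z$
is positive definite at every point of $\wt{K}$.
\end{lem}

\begin{proof}
In this proof, all Levi forms are taken in the variable $z$ only. Fix
$(w_p,z_p)\in\pi^{-1}(p)$ and put $\zeta=z-z_p$. By (\ref{eq:box}), there is
$\delta_1>0$ such that $W_1=\{|w-w_p|\leq\delta_1,\ |\zeta|\leq 1\}$ contains no
other point over $p$. Then $\wt{K}\cap W_1\cap\{|\zeta|\geq 1/2\}$ is a compact
subset of $\wt{U}_0$. Hence $(1-\chi(\zeta))\rho$, understood as $0$ where
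$\chi=1$, is smooth near $\wt{K}\cap W_1$. Its Levi form on this set is at least
$-c_1$ for some $c_1>0$. Let $c_2>0$ be a lower bound for the Levi form of $\rho$
on $\wt{U}_0\cap\{|w-w_p|\leq\delta_1\}$.

For $R\geq 2$ consider
\[ h_R(\zeta)=\chi(\zeta/R)\,\log\frac{1+|\zeta|^2}{R^2}. \]
Its Levi form is at least $1/4$ for $|\zeta|\leq 1$, and it is positive for
$|\zeta|\leq R/2$. The functions $\chi(v)\log(R^{-2}+|v|^2)$ are bounded in $C^2$
on $\{|v|\geq 1/2\}$, uniformly in $R$. So the Levi form of $h_R$ is everywhere at
least $-c_3R^{-2}$, with $c_3$ independent of $R$.

Put $b=4c_1+4$, and choose $R$ with $bc_3R^{-2}<c_2$. Then choose
$\delta\leq\delta_1$ such that $\pi$ is injective on
$W=\{|w-w_p|\leq\delta,\ |\zeta|\leq R\}$. The function
\[ \rho'=(1-\chi(\zeta))\rho+b\,h_R(\zeta) \]
is smooth near $\wt{K}\cap W$. On this set its Levi form is at least $1$ where
$|\zeta|\leq1$, and at least $c_2-bc_3R^{-2}>0$ where $|\zeta|\geq1$.

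Let $\theta(w)$ be a smooth function with values in $[0,1]$ which has compact
support in $\{|w-w_p|<\delta\}$ and equals $1$ near $w_p$. Near $K$, define
$\psi=(1-\theta)\rho+\theta\rho'$ on $\pi(W)$, and $\psi=\rho$ elsewhere. The two
expressions agree near $\pi(\partial W)$, and $\psi$ is smooth at $p$. Since
$\theta$ does not depend on $z$, the Levi form of $\psi$ is positive definite on
$\wt{K}$. A cut-off function equal to $1$ near $K$ extends $\psi$ to $M$.
\end{proof}

\section{Bergman determinants and their free energy}
\label{sec:bergman}

In this section, $V\subset\wt{U}_0$ is the preimage of a sublevel set
$\{\rho<c\}$. A covering of a Stein manifold is Stein, so $V$ is a pseudoconvex open
subset of $\C^n$. Its slices $V_w=\{z \mid (w,z)\in V\}$ are pseudoconvex as well.
Note that $\rho$ is bounded on $V$. Let $A^2(V_w)$ be the Hilbert space of
holomorphic functions on $V_w$ that are square integrable for Lebesgue measure, and
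let $B_w(z,z')$ be its reproducing kernel.

\begin{defi}[Bergman determinant]
The (logarithmic) {\em Bergman determinant} of a configuration
$\xi=(w;z_1,\ldots,z_N)$ in $V$ is
\[ D(\xi)=\log\det\big(y^{-1}B_w(z_i,z_j)\big)_{1\leq i,j\leq N}
   \ \in[-\infty,\infty). \]
For $N=0$ we put $D(\xi)=0$.
\end{defi}

We need the Ohsawa--Takegoshi theorem with the optimal constant, due to B\l ocki
\cite{Bl} and to Guan and Zhou \cite{GZ}, in the following form. Let
$\Omega\subset\{|t|<1\}\times\C^m$ be open and pseudoconvex, with slices
$\Omega_t$. Then every $f\in A^2(\Omega_0)$ has a holomorphic extension $\hat f$ to
$\Omega$ such that
\begin{equation}
\label{eq:ot}
\int_\Omega|\hat f|^2\leq\pi\int_{\Omega_0}|f|^2 .
\end{equation}

\begin{lem}
\label{lem:D}
The Bergman determinant has the following properties.
\begin{enumerate}
\item It is invariant under $\Gamma$.
\item If the points of $\xi$ are split into two configurations $\xi'$ and $\xi''$,
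then $D(\xi)\leq D(\xi')+D(\xi'')$.
\item It is plurisubharmonic on $V^{[N]}$ for every $N\geq 1$.
\end{enumerate}
\end{lem}

\begin{proof}
Invariance under $\Lambda$ is clear. We have $V_{\alpha w}=TV_w$, and hence
\[ B_{\alpha w}(Tz,Tz')=|\det T|^{-2}B_w(z,z')=\alpha B_w(z,z') \]
by (\ref{eq:det}). This proves (1). Statement (2) is Fischer's inequality for
positive semi-definite matrices.

For (3), consider the functional
\[ \ell_\xi(f)=\sum_{\sigma\in S_N}\operatorname{sgn}(\sigma)\,
   f(z_{\sigma(1)},\ldots,z_{\sigma(N)}) \]
on $A^2(V_w^N)$. The kernel of a product is the product of the kernels, so
$\|\ell_\xi\|^2=N!\det(B_w(z_i,z_j))$. Since $-\log y$ is subharmonic, it suffices
to show that $\log\|\ell_\xi\|^2$ is plurisubharmonic.

Let $\xi_\nu\to\xi$, and let $f_\nu\in A^2(V_{w_\nu}^N)$ have norm at most $1$. Each
compact subset of $V_w^N$ lies in $V_{w_\nu}^N$ for large $\nu$. By Montel's theorem
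and Fatou's lemma, a subsequence of the $f_\nu$ converges locally uniformly to an
element of $A^2(V_w^N)$ of norm at most $1$. Hence $\|\ell_\xi\|$ is upper
semi-continuous.

Now let $t\mapsto\xi(t)$ be a holomorphic map from a neighbourhood of the closed
unit disc to $V^{[N]}$, with $\ell_{\xi(0)}\neq 0$. The open set $\Omega$ with
slices $\Omega_t=V_{w(t)}^N$, $|t|<1$, is pseudoconvex. Choose $f$ of norm $1$ with
$|\ell_{\xi(0)}(f)|=\|\ell_{\xi(0)}\|$, extend it as in (\ref{eq:ot}), and put
$f_t=\hat f(t,\cdot)$. The function $t\mapsto\ell_{\xi(t)}(f_t)$ is holomorphic.
With $dA$ denoting the area measure of total mass one on the unit disc, we obtain
\[ \log\|\ell_{\xi(0)}\|^2\leq\int\log|\ell_{\xi(t)}(f_t)|^2\,dA
   \leq\int\log\|\ell_{\xi(t)}\|^2\,dA+\int\log\|f_t\|^2\,dA. \]
The last integral is at most $\log\int\|f_t\|^2\,dA\leq 0$, by Jensen's inequality
and (\ref{eq:ot}). This is the required sub-mean value inequality.
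\end{proof}

\begin{defi}[Free energy]
\label{def:F}
Let $S\subset M$ be a compact set with $\wt{S}\subset V$. For a bounded set
$Q\subset\C^d$ and $s\geq 1$, the {\em free energy} is
\[ F(Q,s)=\sup_\xi\big(D(\xi)+s|\xi|\big). \]
The supremum is taken over all configurations $\xi=(w;z_1,\ldots,z_N)$ in $\wt{S}$
of height $1$, with $N\geq0$ arbitrary, such that $z_1,\ldots,z_N$ lie in a common
translate of $Q$. With $Q_0\subset\C^d=\R^{2d}$ denoting the unit cube, the
{\em free energy density} is
\[ \Xi(s)=\liminf_{L\to\infty}L^{-2d}F(LQ_0,s). \]
\end{defi}

Clearly, $F(Q,s)$ is non-negative, increasing in $Q$, and invariant under
translations of $Q$. By Lemma~\ref{lem:D}(2),
\begin{equation}
\label{eq:sub}
F(Q\cup Q',s)\leq F(Q,s)+F(Q',s).
\end{equation}

\begin{pro}
\label{pro:Xi}
The free energy density has the following properties.
\begin{enumerate}
\item There is a constant $C$ with $\Xi(s)\leq Cs^{d+1}$ for all $s\geq 1$.
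\item For every compact convex set $Q\subset\C^d$,
\[ \limsup_{L\to\infty}L^{-2d}F(LQ,s)\leq\vol(Q)\,\Xi(s). \]
\item Assume that the set of $x\in\R$ for which $\wt{S}$ meets the leaf
$\{x+i\}\times\C^d$ has positive Lebesgue measure. Then $\Xi(s)>0$ for all large
$s$.
\end{enumerate}
\end{pro}

\begin{proof}
By periodicity, there is $0<r\leq1/2$ such that $V_w$ contains the ball of radius
$r$ around $z$ whenever $(w,z)\in\wt{S}$ has height $1$. For a configuration $\xi$
in $\wt{S}$ of height $1$, let $e_\xi\colon A^2(V_w)\to\C^N$ be evaluation at its
points. Then $D(\xi)=\log\det(e_\xi e_\xi^*)$. The positive constants
$c,c',C,C'$ below do not depend on $\xi$, $s$ or $L$.

\smallskip
(1) Suppose that $z_1,\ldots,z_N$ lie in a unit cube. We can select at most $m_0$
of them, with $m_0$ depending only on $r$ and $d$, such that every $z_i$ is within
distance $r/4$ of a selected point. A function $f\in A^2(V_w)$ satisfies
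$|f|\leq C\|f\|$ on the balls of radius $r/2$ around the selected points. If $f$
vanishes to order at least $l$ at all selected points, the Schwarz lemma gives
$|f(z_i)|\leq C2^{-l}\|f\|$ for all $i$. This vanishing imposes at most $m_0l^d$
linear conditions.

Take $l=\lfloor(N/2m_0)^{1/d}\rfloor$. All eigenvalues of $e_\xi e_\xi^*$ are at
most $C^2N$. By the min-max principle, at least $N/2$ of them are at most
$C^2N4^{-l}$. Therefore
\[ D(\xi)\leq N\log(C^2N)-Nl\log2\leq C'N-cN^{1+1/d}. \]
Adding $sN$ and maximising over $N$, we find that $F(Q_0,s)$ is at most a constant
times $s^{d+1}$. By (\ref{eq:sub}), $\Xi(s)\leq F(Q_0,s)$.

\smallskip
(2) Fix $L_1>0$. As $L\to\infty$, the set $LQ$ is covered by
$(\vol(Q)+o(1))(L/L_1)^{2d}$ translates of $L_1Q_0$. By (\ref{eq:sub}), the upper
limit in question is at most $\vol(Q)L_1^{-2d}F(L_1Q_0,s)$. Now take the lower
limit as $L_1\to\infty$.

\smallskip
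(3) Call $\xi$ {\em separated} if $|z_i-z_j|\geq 1$ for $i\neq j$. We claim that
\begin{equation}
\label{eq:sep}
D(\xi)\geq-C|\xi|
\end{equation}
for every separated configuration in $\wt{S}$ of height $1$. Put
$\chi_i(z)=\chi((z-z_i)/r)$, and consider the function
\[ \varphi(z)=C_0\,\rho(w,z)+2d\sum_i\chi_i(z)\log\frac{|z-z_i|}{r} \]
on $V_w$. The supports of the $\chi_i$ are disjoint. So $\varphi-|z|^2$ is
plurisubharmonic for a suitable $C_0$ independent of $\xi$. Since $\rho$ is bounded
on $V$, the function $\varphi$ is bounded above on $V_w$, and bounded below on the
supports of the $\bar\partial\chi_i$. These bounds are again independent of $\xi$.

Given $a\in\C^N$, let $f_0=\sum_ia_i\chi_i$. By H\"ormander's theorem \cite{Ho} on
the pseudoconvex set $V_w$, there is a function $v$ with
$\bar\partial v=\bar\partial f_0$ and
\[ \int_{V_w}|v|^2e^{-\varphi}\leq C\int_{V_w}|\bar\partial f_0|^2e^{-\varphi}
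   \leq C'|a|^2. \]
Near $z_i$, the function $v$ is holomorphic and $e^{-\varphi}$ is not integrable.
Hence $v(z_i)=0$. So $f=f_0-v$ is holomorphic, $e_\xi(f)=a$, and $\|f\|$ is at most
a constant times $|a|$. Thus all eigenvalues of $e_\xi e_\xi^*$ are bounded below by
a positive constant, and (\ref{eq:sep}) follows.

It remains to find large separated configurations. Identify $\{y=1\}$ with
$\R\times\C^d$. By assumption, there is a compact set $Y\subset\wt{S}\cap\{y=1\}$
whose projection to $\R$ has positive measure. Choose a sublattice
$\Lambda'\subset\Lambda$ of finite index such that the $\Lambda'$-translates of $Y$
have pairwise distance at least $1$. For large $L$, at least $cL^{2d+1}$ of these
translates lie in $[0,L]\times LQ_0$. Their projections to $[0,L]$ all have the same
positive measure. So some $x\in[0,L]$ lies in at least $c'L^{2d}$ of the
projections. Picking one point over $x$ from each of the corresponding translates,
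we obtain a separated configuration. By (\ref{eq:sep}), $\Xi(s)\geq c'(s-C)>0$ for
$s>C$.
\end{proof}

\section{From self-similarity to the proof of the main theorem}
\label{sec:proof}

We now choose $S$ and $V$ in such a way that the free energy density grows faster
than Proposition~\ref{pro:Xi}(1) allows. The order of the choices matters. We begin
by fixing an integer $k\geq 1$ with
\begin{equation}
\label{eq:k}
\alpha^k\geq 8^{d+2}(32d)^d,
\end{equation}
and we put $y_0=\alpha^{-k}$ and $\Sigma=\{y_0\leq y\leq 4\}\subset\HH\times\C^d$.
By Corollary~\ref{cor:max}, we can also fix a point $p'\in K\setminus\{p\}$.

\medskip
\noindent
{\bf The confining potential.}
Let $\gamma\colon M\to[-\infty,0]$ be smooth outside $p$, and equal near $p$ to the
logarithm of the distance to $p$ in a holomorphic chart. The heights of the points
of $\pi^{-1}(p)$ form a geometric progression. So there is a smooth function
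$\kappa\colon(0,\infty)\to[1,20]$ which is constant near each of these heights, and
which satisfies
\[ \kappa(y_0)=20,\qquad\kappa(1)=1. \]
Then $\kappa(y)\gamma$ is plurisubharmonic near $\pi^{-1}(p)$. By periodicity, its
Levi form is bounded below on $\Sigma\setminus\pi^{-1}(p)$.

With $\psi$ from Lemma~\ref{lem:psi}, we put
\[ u_0=\tfrac14(4-y)^2-1+\varepsilon\psi+\eta\,\kappa(y)\gamma, \]
where $\varepsilon,\eta>0$ are chosen as follows. On a tangent vector
$(\dot w,\dot z)$, the Levi form of the first term is $|\dot w|^2/8$. By periodicity
and the Cauchy--Schwarz inequality, the Levi form of $\psi$ on $\wt{K}\cap\Sigma$ is
at least $c|\dot z|^2-C|\dot w|^2$ for some $c,C>0$. We first take $\varepsilon$ so
small that $\varepsilon C\leq 1/16$ and $|\varepsilon\psi|\leq 1/4$. We then take
$\eta$ so small that the Levi form of $u_0$ has a positive lower bound $c_0$ on
$(\wt{K}\cap\Sigma)\setminus\pi^{-1}(p)$, and that
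\begin{equation}
\label{eq:eta}
20\,\eta\,\gamma(p')\geq-\tfrac14 .
\end{equation}
The sets
\[ S=K\cap\{\eta\gamma\geq-\tfrac14\}\ \subset\ S'=K\cap\{\eta\gamma\geq-4\} \]
are compact and do not contain $p$. Hence they lie in $U_0$. We let $V$ be the
preimage of a sublevel set of $\rho$ containing $S'$. From now on, $D$, $F$ and
$\Xi$ refer to this choice of $V$ and $S$.

For a {\em centre} $(x^*,z^*)\in\R\times\C^d$ and $L\geq L_0=(2/c_0)^{1/2}$, we
define
\[ u=u_0-\frac{(x-x^*)^2+|z-z^*|^2}{L^2},\qquad
   Y=\wt{K}\cap\Sigma\cap\{u\geq-\tfrac12\}. \]

\begin{lem}
\label{lem:u}
For every centre and every $L\geq L_0$ the following statements hold.
\begin{enumerate}
\item The set $Y$ is compact and lies in $\wt{S'}\cap\{|z-z^*|\leq 2L\}$. The
function $u$ is plurisubharmonic near $Y$, and $u\leq 4$ on $Y$.
\item Every point of the relative boundary of $Y$ in $\wt{K}$ satisfies $y=y_0$ or
$u=-1/2$.
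\item The points of $Y$ of height $y_0$ lie in $\wt{S}$.
\item If $(x^*+i,z)\in\wt{S}$ and $|z-z^*|\leq L/2$, then $u(x^*+i,z)\geq1/2$.
\end{enumerate}
\end{lem}

\begin{proof}
On $\Sigma$ we have
\[ u\leq\tfrac{13}{4}+\eta\,\kappa(y)\gamma-\frac{(x-x^*)^2+|z-z^*|^2}{L^2}. \]
The last two summands are non-positive, so on $Y$ each of them is at least $-15/4$.
This gives the inclusion and the bound in (1), as well as compactness. Since
$\kappa(y_0)=20$, it also gives (3). The function $u$ is smooth near $Y$, and its
Levi form on $Y$ is at least $c_0-L^{-2}>0$. This completes (1). At height $4$ we
have $u\leq-3/4$, which proves (2). Finally, in the situation of (4),
$u\geq\frac54-\frac14-\frac14-\frac14=\frac12$.
\end{proof}

\noindent
{\bf Two applications of the maximum principle.}
The first one concerns single points, and the second one configurations.

\begin{lem}
\label{lem:pos}
We have $\Xi(s)>0$ for all large $s$.
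\end{lem}

\begin{proof}
Choose $a=(x^*+iy^*,z^*)\in\pi^{-1}(p')$ with $y_0<y^*\leq 1$. Take $(x^*,z^*)$ as
the centre, and $L=L_0$. By (\ref{eq:eta}), $u(a)\geq3/4$, and so $a\in Y$. Let
$E\subset\R$ be the compact set of all $x$ such that $Y$ meets the leaf over
$x+iy_0$.

Suppose that $E$ has measure zero. Let $O\supset E$ be an open subset of $\R$ of
small measure, and let $P$ be the Poisson integral on $\HH$ of its indicator
function. For $\delta>0$, the function
\[ v(w)=10\,P(w-iy_0+i\delta) \]
is harmonic and non-negative near $\{y\geq y_0\}$. If the measure of $O$ is small
enough, then $v(a)\leq 1$ for all $\delta$. If, in addition, $\delta$ is small, then
$v\geq5$ on $E+iy_0$. By Lemma~\ref{lem:u}, $u-v$ is plurisubharmonic near $Y$, and
it is at most $-1/2$ on the relative boundary of $Y$. But its value at $a$ is at
least $-1/4$. This contradicts Corollary~\ref{cor:max}.

So $E$ has positive measure. By Lemma~\ref{lem:u}(3) and invariance under $g^k$,
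the set $\wt{S}$ meets the leaf over $x+i$ for every $x\in\alpha^kE$. The claim now
follows from Proposition~\ref{pro:Xi}(3).
\end{proof}

\begin{pro}
\label{pro:growth}
We have $\Xi(8s)\geq 8^{d+2}\,\Xi(s)$ for all large $s$.
\end{pro}

\begin{proof}
On one-point configurations, $D$ is $\Gamma$-invariant and upper semi-continuous.
Hence it is bounded on $\wt{S'}$ by some $s_0\geq1$. Let $s\geq s_0$. Let $Q$ be the
image of the ball $\{|z|\leq 2\}$ under $T^k$. By (\ref{eq:det}),
\begin{equation}
\label{eq:vol}
\vol(Q)\leq16^d\,|\det T|^{2k}=16^d\alpha^{-k}.
\end{equation}

Fix a centre and $L\geq L_0$. We claim that every configuration
$\xi=(w;z_1,\ldots,z_N)$ in $Y$ satisfies
\begin{equation}
\label{eq:claim}
\Phi(\xi):=D(\xi)+2s\sum_{i=1}^Nu(w,z_i)\ \leq\ F(LQ,8s).
\end{equation}
We use induction on $N$. For $N=0$ the left hand side is zero. Let $N\geq1$ and
$Y\neq\emptyset$. By Lemmas~\ref{lem:D}(3) and \ref{lem:u}(1), $\Phi$ is
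plurisubharmonic near the compact set $Y^{[N]}\subset\wt{K}^{[N]}$. By
Corollary~\ref{cor:max}, it is enough to prove (\ref{eq:claim}) when $\xi$ lies in
the relative boundary of $Y^{[N]}$. In this case some point of $\xi$ lies in the
relative boundary of $Y$, and Lemma~\ref{lem:u}(2) leaves two possibilities.

\begin{itemize}
\item We have $u=-1/2$ at some point of $\xi$. Let $\xi'$ be obtained by deleting
this point. By Lemma~\ref{lem:D}(2),
$\Phi(\xi)\leq\Phi(\xi')+s_0-s\leq\Phi(\xi')$, and the induction hypothesis
applies.
\item The configuration $\xi$ has height $y_0$. By Lemma~\ref{lem:u}(1) and (3),
$g^k\xi$ is a configuration in $\wt{S}$ of height $1$ whose $z$-coordinates lie in a
translate of $LQ$. Since $u\leq4$ and $D$ is invariant, we get
$\Phi(\xi)\leq D(g^k\xi)+8sN\leq F(LQ,8s)$.
\end{itemize}
This proves (\ref{eq:claim}).

Now put $\lambda=(2d)^{-1/2}$, so that a cube of side $\lambda L$ in $\C^d$ has
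circumradius $L/2$. Let $\xi=(w;z_1,\ldots,z_N)$ be any configuration in $\wt{S}$ of
height $1$ with all $z_i$ in such a cube. Take $x^*=\re w$, and let $z^*$ be the
midpoint of the cube. By Lemma~\ref{lem:u}(4), $\xi$ is a configuration in the
corresponding set $Y$, and $D(\xi)+sN\leq\Phi(\xi)$. The right hand side of
(\ref{eq:claim}) does not depend on the centre. Therefore
\[ F(\lambda LQ_0,s)\leq F(LQ,8s)\qquad\mbox{for all }L\geq L_0. \]
We divide by $L^{2d}$ and let $L\to\infty$. By Proposition~\ref{pro:Xi}(2) and
(\ref{eq:vol}), this yields
\[ (2d)^{-d}\,\Xi(s)\leq16^d\alpha^{-k}\,\Xi(8s). \]
The statement follows from (\ref{eq:k}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have assumed that $M\setminus\{p\}$ is a union of $n=d+1$ Stein open subsets. By
Lemma~\ref{lem:pos} and Proposition~\ref{pro:growth}, there is $s\geq1$ with
$\Xi(s)>0$ and
\[ \Xi(8^js)\geq 8^{j(d+2)}\,\Xi(s)\qquad\mbox{for all }j\geq0. \]
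On the other hand, Proposition~\ref{pro:Xi}(1) gives
$\Xi(8^js)\leq C\,8^{j(d+1)}s^{d+1}$. For large $j$ this is a contradiction.
\end{proof}

\begin{rem}
The fact that only a point is removed enters twice. It is used in
Lemma~\ref{lem:psi}. It also guarantees that $S'\subset U_0$, however small $\eta$
has to be. The constants in Proposition~\ref{pro:Xi} depend on $\eta$, and hence on
$k$, in a way that we do not control. This does no harm, because the final step
only compares the exponents $d+1$ and $d+2$.
\end{rem}

\section{Open problems}
\label{sec:problems}

The following questions are left open by our results.

\begin{enumerate}
\item Is every connected non-compact K\"ahler manifold of dimension $n$ a union of
$n$ Stein open subsets? Is every domain in $\C^n$?

\smallskip
\noindent
Inoue--Bombieri manifolds are not K\"ahler, and our proof depends on the
contraction of volume along the leaves expressed by Equation~(\ref{eq:det}).

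\item Can every compact subset of a connected non-compact $n$-dimensional manifold
be covered by $n$ Stein open subsets?

\smallskip
\noindent
The first case to decide is the complement of a small open ball in an
Inoue--Bombieri surface. Our argument does not apply to it, since $\eta$ depends on
the cover.

\item Is there a function $N(q)$ such that every $q$-complete manifold, of any
dimension, is a union of $N(q)$ Stein open subsets?

\smallskip
\noindent
We can take $N(1)=1$. By Corollary~\ref{cor:q}, we would need $N(q)\geq q+1$ for all
$q\geq2$.
\end{enumerate}

\end{document}
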